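\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dm}{\Delta_{max}}
\newcommand{\gm}{\gamma_{max}}

\begin{document}

\title{A universal ceiling and an exact cubic law for phonon scattering
by interacting two level systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carruzzo and Yu traced the small phonon scattering constant of glasses,
$C\sim3\times10^{-4}$, to the ratio $\eta\sim0.1$ between the strain
couplings of mobile and frozen two level systems (TLS). Their mean field
theory gives $C\propto\eta^4$. We treat the interacting quantum
Hamiltonian without that approximation. (1) If the $1/r^3$ interaction
has a random component, the absorption integrated over the logarithm of
frequency obeys an explicit upper bound that is independent of TLS
density and temperature, for any distribution of couplings. (2) For
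Gaussian interactions we find the absorption exactly as $\eta\to0$. It
has the form of the standard tunneling model, but with $C\propto\eta^3$,
and it shows that the bound is optimal to within a factor $\pi/2$. For
SiO$_2$ the bound is about twice the measured value.
\end{abstract}

\maketitle

Below 1 K, sound travels roughly 150 wavelengths in almost any insulating
glass before it is scattered \cite{Freeman,Berret,Pohl}. Chemistry has
little effect on this number. In amorphous silicon films, the mechanical
loss levels off in the usual glassy range even as the density of low
energy defects keeps growing \cite{Molina}. What prevents a glass from
absorbing more?

In the standard model of tunneling two level systems (TLS)
\cite{AHV,Phillips}, the resonant absorption at frequency $\omega$ is
\begin{equation}\label{eq:STM}
Q^{-1}=\pi C\tanh\frac{\omega}{2T},\qquad
C=\frac{\bar P\gamma^2}{\rho v^2}.
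\end{equation}
Here $\bar P$ is the TLS density of states, $\gamma$ the coupling to
strain, $\rho$ the mass density and $v$ the speed of sound. We set
$\hbar=k_B=1$ and $\beta=1/T$. The standard model leaves $C$ free.

Yu and Leggett argued that elastic interactions fix $\bar P$, which makes
$C$ universal but of order one \cite{YL}. A small value has been sought in
renormalization \cite{BK,VL}, in the glass transition \cite{LW}, and in
the scarcity of wells that are able to tunnel \cite{PSG}. Schechter and
Stamp proposed two classes of TLS, with the strongly coupled class biasing
the weakly coupled one \cite{SS}. Carruzzo and Yu (CY) \cite{CY,YC}
combined a broad distribution of $\gamma$, extending up to $\gm$, with
polaron suppression of tunneling \cite{KS} above a scale $\gamma_o$. They
obtained predictions for individual glasses from
\begin{equation}\label{eq:CY}
C_{CY}=\frac{\alpha^2}{3}\eta^4,\qquad \eta=\frac{\gamma_o}{\gm},
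\end{equation}
where $\alpha\approx2.5$ is chosen by hand. All of these theories handle
the interactions approximately. In particular, Eq.~(\ref{eq:CY}) replaces
them by static, uncorrelated Gaussian fields of a single width.

Here we work with the Gibbs state and the exact dynamics of the
interacting system. We first prove that frozen TLS limit the absorption by
mobile ones, whatever the density. We then solve the small $\eta$ limit
and find that the power in Eq.~(\ref{eq:CY}) should be three. The proofs
are in the Supplementary Material below.

We start from the Hamiltonian that remains after the fast phonons have
been eliminated \cite{CY}:
\begin{equation}\label{eq:H}
\begin{split}
H&=\sum_i\Big(h_i\sigma_i^z+\frac{\Delta_i}{2}\sigma_i^x\Big)
+\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z+H',\\
J_{ij}&=\frac{u_{ij}\gamma_i\gamma_j}{\rho v^2r_{ij}^3}.
\end{split}
\end{equation}
The TLS are Poisson distributed with density $n$ in a periodic cube of
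volume $\Omega$. We write $N=n\Omega$ and measure $r_{ij}$ to the nearest
image. The pairs $(\gamma_i,\Delta_i)$ are drawn independently from one
distribution, with $\gamma>0$, $\E\gamma^2<\infty$ and
$0\le\Delta\le\Dm$, where $\E$ is the disorder average. The term $H'$
commutes with every $\sigma_i^z$. It may contain the slow phonons and
their coupling to the TLS. The CY distribution is
\begin{equation}\label{eq:dist}
p(\gamma)=\frac{2\gamma}{\gm^2}\quad(\gamma<\gm),\qquad
\Delta=\Dm e^{-\gamma^2/\gamma_o^2}.
\end{equation}

Let $\chi_i$ be the exact Kubo susceptibility of $\sigma_i^z$. The
absorption is
\begin{equation}\label{eq:Q}
Q^{-1}(\omega)=\frac{1}{\rho v^2\Omega}\,
\E\sum_i\gamma_i^2\chi_i''(\omega).
\end{equation}
Terms with $i\ne j$ average to zero if the disorder distribution is
invariant under reversing a single TLS, as it is for independent symmetric
$u_{ij}$ and $h_i$. Otherwise Eq.~(\ref{eq:Q}) is the incoherent part of
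the absorption, which is the part that Eqs.~(\ref{eq:STM}) and
(\ref{eq:CY}) describe.

Our first result concerns
$I(\omega)=\int_\omega^\infty Q^{-1}(\nu)\,d\nu/\nu$.

\emph{Result 1.} Suppose that each $u_{ij}$, conditioned on all other
parameters of $H$, has a probability density no larger than $M$. Let
$0<\omega\le\Dm$, and choose any $\Delta_*$ for which
$\epsilon\equiv7\Delta_*\Dm^{1/2}\omega^{-3/2}\le1$. Then for all $n$,
$T>0$, $h_i$ and $H'$, the upper limit of $I$ as $\Omega\to\infty$ obeys
\begin{equation}\label{eq:ceiling}
I(\omega)\le\frac{3M}{4}(1+\epsilon)^2\,
\frac{\E\big[\gamma\min\{1,(4.8\Delta/\omega)^2\}\big]}
{\E\big[\gamma\,\mathbf 1_{\Delta\le\Delta_*}\big]}.
\end{equation}

The last factor is the ratio of mobile to frozen TLS, each counted with
weight $\gamma$. The hypothesis allows $u_{ij}$ to be the angular factor
of continuum elasticity plus an independent random part. Nothing is
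assumed about the equilibrium state, and relaxational and many-TLS
absorption are included. The bound applies equally to bimodal \cite{SS}
and log-normal \cite{Molina} couplings.

The reason for Eq.~(\ref{eq:ceiling}) is a sum rule. As one bond $J_{01}$
runs over the real line, $\langle\sigma_0^z\sigma_1^z\rangle$ can change
by at most 2. The susceptibility of $\sigma_0^z\sigma_1^z$ therefore
integrates to at most 2. If TLS 1 is slow, this susceptibility controls
the absorption by TLS 0. The width of the distribution of $J_{01}$ is
proportional to $n$, which cancels the number of absorbers. Averaging over
a single parameter is an idea familiar from Wegner's estimate
\cite{Wegner} and from random field magnets \cite{AW}. The additional work
here is to resolve it in frequency.

For the CY distribution, call a TLS frozen if $\gamma\ge\theta\gm$, where
$0<\theta<1$. Equation (\ref{eq:ceiling}) becomes
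\begin{equation}\label{eq:ceilingCY}
I(\omega)\le\frac{3M(1+\epsilon)^2}{4(1-\theta^3)}\;\eta^3
\ln^{3/2}\frac{10\Dm}{\omega},
\end{equation}
with $\epsilon=7e^{-\theta^2/\eta^2}(\Dm/\omega)^{3/2}$.

To see why $\eta^3$ is the true size, take the $u_{ij}$ to be independent
Gaussians of zero mean and unit variance. Random couplings are a standard
model of interacting TLS \cite{Burin,Asban}, and this is the variance used
by CY. Suppose for the moment that the neighbors of a TLS are frozen and
unaffected by it. Their strain is then Lorentzian \cite{Stoneham}, with
half width
\begin{equation}\label{eq:eI}
e_I=\frac{2\pi^2n\,\E|u|\,\E\gamma}{3\rho v^2}
=\frac{4\pi^2}{9}\sqrt{\frac2\pi}\,\frac{n\gm}{\rho v^2}.
\end{equation}
The bias of the TLS has width $\gamma e_I$, proportional to its \emph{own}
coupling, as in Ref.~\cite{SS}. CY average over this coupling when they
compute the variance of the bias. But the TLS that tunnel have
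$\gamma\sim\gamma_o$, so that average overestimates their width by a
factor of order $1/\eta$.

The neighbors do, however, fluctuate and react. Our second result shows
when this is harmless. Define the interaction energy $W=\gm e_I$. We allow
a quenched strain by setting $h_i=\gamma_ie_i$, with independent centered
Lorentzian $e_i$ of half width $be_I$. CY neglect the bare asymmetry,
which is the case $b=0$.

\emph{Result 2.} Take Eq.~(\ref{eq:dist}), independent unit Gaussian
$u_{ij}$, and $H'=0$. Fix $T>0$, $\Dm$ and $b\ge0$. Let $\eta\to0$ with
$\eta W/T\to\infty$ and any $N\ge1/\eta$. Assume $\eta\ln(W/T)\to0$ if
$b>0$, and $\eta^3(W/T)^2\to0$ if $b=0$. Then the integral of $Q^{-1}$
over any fixed band $0<\omega_1<\omega<\omega_2$ is asymptotic to that of
$\pi C(\omega)\tanh(\omega/2T)$, where
\begin{gather}
C(\omega)=\frac{\kappa\,\alpha(\omega)}{1+b}\,\eta^3,\qquad
\kappa=\frac{9}{4\sqrt2\,\pi^{5/2}}\approx0.091,\label{eq:cubic}\\
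\alpha(\omega)=\int_0^{\pi/2}\!d\phi\,\sin\phi\,
\Big[\ln\frac{\Dm}{\omega\sin\phi}\Big]_+^{1/2},\label{eq:alpha}
\end{gather}
and $[x]_+=\max(x,0)$.

The standard absorption law thus emerges from a Hamiltonian whose
interactions far exceed both $T$ and $\Dm$. The density has dropped out
and $\alpha$ is determined. For $\omega<\Dm$, $\alpha^2$ lies between
$\ln(\Dm/\omega)$ and, by Jensen's inequality, $\ln(\Dm/\omega)+1-\ln2$.
Hence $C$ drifts with frequency as the square root of a logarithm, whereas
the CY theory gives the first power.

For $b=0$ and $T\ll\omega\ll\Dm$, integrating Eq.~(\ref{eq:cubic}) up to
$\Dm$ contributes $(2\pi\kappa/3)\eta^3\ln^{3/2}(\Dm/\omega)$ to $I$, to
leading order. With $M=(2\pi)^{-1/2}$ we have
$(3M/4)/(2\pi\kappa/3)=\pi/2$. The constant in Result 1 therefore cannot
be lowered by more than this factor.

The exponent does not depend on the $u_{ij}$ being independent.

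\emph{Result 3.} In Result 2, take $b>0$ and let $u_{ij}$ instead be any
fixed bounded function of $\hat r_{ij}$ and of independent random
orientations of the two dipoles. Replace $\eta\ln(W/T)\to0$ by
$\eta\ln N\to0$. Then, for small enough $\eta$,
\begin{equation}\label{eq:general}
\frac{K_1\eta^3}{\ln^2N}\le
\int_0^\infty Q^{-1}(\omega)\tanh\frac{\omega}{4T}\,d\omega
\le K_2\eta^3,
\end{equation}
with $K_1,K_2>0$ independent of $\eta$, $n$ and $N$. For the tensor
interaction of continuum elasticity, the factor $\ln^2N$ can be dropped.

This covers the form $u_{ij}=s_is_j$, $s_i=\pm1$, written down by CY. It
rules out an $\eta^4$ law for that interaction whenever
$\ln^2N\ll1/\eta$.

To compare with experiment we keep the CY estimates
$\gamma_o=\frac{\sqrt2}{3}(\rho v^2v_oT_D)^{1/2}$,
$\gm=0.228\rho v^2v_o$ and $\Dm=10$ K, where $v_o$ is the volume of a
formula unit and $T_D$ is the Debye temperature. For SiO$_2$,
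$\eta=0.109$. With $\theta=1/2$, $M=(2\pi)^{-1/2}$ and $\omega/2\pi=0.5$
GHz, we find $\epsilon<10^{-4}$ and $I<0.0107$. The mean of $Q^{-1}/\pi$
over $\ln\omega$, from 0.5 GHz up to $\Dm$, is then below
$5.7\times10^{-4}$ at every TLS density. The measured $C$ is
$2.9\times10^{-4}$. This bound involves no expansion in $\eta$.

\begin{table}
\begin{tabular}{c|c|c|c|c}
\hline
Glass&$\eta$&$C_{exp}$&Eq.~(\ref{eq:CY})&Eq.~(\ref{eq:cubic})\\ \hline
SiO$_2$&0.109&2.9&2.9&2.9\\
BK7&0.107&3.3&2.8&2.8\\
SF4&0.103&2.75&2.3&2.5\\
SF57&0.081&2.98&0.9&1.2\\
SF59&0.098&2.78&1.9&2.1\\
V52&0.078&4.9&0.8&1.1\\
BALNA&0.108&4.8&2.9&2.9\\
LAT&0.062&3.7&0.3&0.5\\
Zn-glass&0.099&3.6&2.0&2.2\\
PMMA&0.108&3.7&2.9&2.9\\ \hline
\end{tabular}
\caption{\label{tbl}$C$ in units of $10^{-4}$, for $b=0$ and $\alpha=2.5$
(about 0.5 GHz). Both theoretical columns are evaluated from the material
parameters listed in Ref.~\cite{CY}, with data from Ref.~\cite{Berret}.
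For BK7, SF4, SF59 and BALNA, Eq.~(\ref{eq:CY}) then gives larger values
than those printed in Ref.~\cite{CY}.}
\end{table}

Table \ref{tbl} compares the two laws. They happen to cross at
$\eta=3\kappa/\alpha\approx0.109$, so silica cannot distinguish them.
Where they differ, the cubic law is closer to experiment, and it reduces
the predicted spread among these glasses from a factor of about 9 to about
5. The observed spread is below 2, and SF57, V52 and LAT remain poorly
described.

These results have limits. They assume thermal equilibrium. The numbers
inherit the uncertainty in $\gm$ and in the variance of $u_{ij}$, so the
exact agreement for silica is fortuitous. Result 1 bounds an integral over
frequency, and not $Q^{-1}$ at each frequency. Results 2 and 3 are
asymptotic. In a real glass $\eta\ln(W/T)$ can be of order one, and the
dipole gap \cite{Burin} should then lower $C$ by an amount that we have
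not calculated.

In conclusion, random elastic interactions with frozen TLS place a ceiling
on sound absorption that no increase in TLS density can overcome. For the
couplings proposed by Carruzzo and Yu, the ceiling has the observed
magnitude and is reached asymptotically to within a factor $\pi/2$. Their
mechanism therefore survives beyond mean field theory, with $C$
proportional to $(\gamma_o/\gm)^3$.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\large\textbf{Supplementary Material}\end{center}

\section{Averaging over one coupling}

We work in a finite volume, where $Z=\Tr e^{-\beta H}=e^{-\beta F}$ is
finite. Give operators the norm $\|A\|^2=\langle A^\dagger A\rangle$. The
Liouvillian $\mathcal L=[H,\,\cdot\,]$ is self-adjoint in the associated
inner product, and $\|BA\|\le\|B\|_\infty\|A\|$. We write $\|\cdot\|_p$
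for Schatten norms. The spectral measure of $A$ is
\begin{equation}
S_A(d\nu)=Z^{-1}\sum_{a,a'}e^{-\beta E_{a'}}|A_{aa'}|^2\,
\delta(\nu-E_a+E_{a'})\,d\nu .
\end{equation}
For Hermitian $A$ we have $S_A(-d\nu)=e^{-\beta\nu}S_A(d\nu)$ and
$\chi_A''\,d\nu=\pi(1-e^{-\beta\nu})S_A(d\nu)$.

Consider $H=H_d+JY+V$, where $Y$ is Hermitian, $Y^2=1$, $H_d$ commutes
with $Y$, $V$ anticommutes with $Y$, and $\|V\|_\infty\le\lambda$. Let $O$
be a Hermitian unitary that anticommutes with $Y$. We show that, for
$\nu>0$,
\begin{align}
\int_{-\infty}^\infty dJ\,\big(1-\langle Y\rangle^2\big)
&\le4(\lambda+T),\label{eq:A}\\
\int_{-\infty}^\infty dJ\,S_O\big((-\infty,\nu]\big)
&\le7.1\,(\nu+\lambda+T).\label{eq:B}
\end{align}

Choose the zero of energy so that, at $V=0$, the sectors $Y=\pm1$ have
free energies $\pm\delta$. Then $\delta=J+{\rm const}$. Let $P$ project on
the sector of higher free energy. The Peierls--Bogoliubov inequality gives
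$Z\ge2\cosh\beta\delta$, so $F\le-|\delta|$. In the Dyson series in $V$
the two sectors alternate, and the propagator for a time $t$ in sector
$\pm$ has $\|\cdot\|_{\beta/t}=e^{\mp t\delta}$. At $\delta=0$, H\"older's
inequality applied to each term gives $Z\le2\cosh\beta\lambda$.

On either side of $\delta=0$ we have $dF/d|\delta|=2\langle P\rangle-1$.
Integrating and using the two bounds on $Z$,
\begin{equation}\label{eq:P}
\int dJ\,\langle P\rangle\le T\ln(2\cosh\beta\lambda)\le\lambda+T .
\end{equation}
Since $1-\langle Y\rangle^2\le4\langle P\rangle$, Eq.~(\ref{eq:A})
follows.

Next let $g=Z^{-\tau/\beta}\|Pe^{-\tau H}P\|_{\beta/\tau}$, with
$0<\tau\le\beta$. Apply H\"older's inequality to the Dyson term that has
$2k$ factors of $V$ and spends a time $t$ in the upper sector. This gives
\begin{equation}
g\le e^{-2|\delta|\tau}+\sum_{k\ge1}\lambda^{2k}\int_0^\tau dt\,
e^{-2|\delta|t}\,\frac{t^k(\tau-t)^{k-1}}{k!\,(k-1)!}.
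\end{equation}
Because $\int d\delta\,e^{-2|\delta|t}=1/t$, we obtain
$\int g\,dJ\le(2\cosh\lambda\tau-1)/\tau\le e^{\lambda\tau}/\tau$.

Let $\Pi$ be the spectral projector of $\mathcal L$ on $(-\infty,\nu]$,
and write $O=PO+OP$. The two pieces satisfy
$\|\Pi(OP)\|^2\le\langle P\rangle$ and
\begin{equation}
\|\Pi(PO)\|^2\le e^{\tau\nu}Z^{-1}
\Tr\big[e^{-(\beta-\tau)H}OPe^{-\tau H}PO\big]\le e^{\tau\nu}g .
\end{equation}
Set $1/\tau=\nu+\lambda+T$. The triangle inequality in $L^2(dJ)$ and
Eq.~(\ref{eq:P}) give Eq.~(\ref{eq:B}), since $(1+\sqrt e)^2<7.1$.

\section{The ceiling on the absorption}

Define a seminorm by
\begin{equation}\label{eq:semi}
|A|_\omega^2=\int_{|\nu|\ge\omega}\varphi(\nu)S_A(d\nu),\qquad
\varphi(\nu)=\frac{\tanh(\beta\nu/2)}{\nu}
=\sum_{k\ge0}\frac{4T}{\nu^2+\nu_k^2},\qquad \nu_k=(2k+1)\pi T.
\end{equation}
For Hermitian $A$, detailed balance gives
\begin{equation}
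|A|_\omega^2=\int_{\nu\ge\omega}\frac{1-e^{-\beta\nu}}{\nu}S_A(d\nu)
=\frac1\pi\int_\omega^\infty\chi_A''(\nu)\frac{d\nu}{\nu}.
\end{equation}
Pick two TLS, labeled 0 and 1, with $\Delta_1\le\Delta_*$. We use the
previous section with $Y=\sigma_0^z\sigma_1^z$, $J=J_{01}$,
$V=(\Delta_0\sigma_0^x+\Delta_1\sigma_1^x)/2$ and
$\lambda=(\Delta_0+\Delta_1)/2$. The tunneling terms of all other TLS
belong to $H_d$.

Since $\mathcal L\sigma_i^z=-i\Delta_i\sigma_i^y$, we have
$\nu^2S_{\sigma_i^z}=\Delta_i^2S_{\sigma_i^y}$. Also
$(1-e^{-\beta\nu})/\nu\le\min(\beta,1/\omega)$ for $\nu\ge\omega$.
Therefore
\begin{equation}
|\sigma_i^z|_\omega^2\le\Delta_i^2\min(\beta,1/\omega)
\int_\omega^\infty\frac{2\,d\nu}{\nu^3}\,
S_{\sigma_i^y}\big((-\infty,\nu]\big).
\end{equation}
Both $\sigma_0^y$ and $\sigma_1^y$ anticommute with $Y$, so
Eq.~(\ref{eq:B}) yields
\begin{equation}\label{eq:slow}
\int dJ\,|\sigma_i^z|_\omega^2\le
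7.1\,\frac{\Delta_i^2}{\omega^2}\Big(3+\frac\lambda\omega\Big),
\qquad i=0,1 .
\end{equation}

When TLS 0 is fast we need a second bound. Let $X=Y-\langle Y\rangle$. The
static susceptibility of $Y$ is $-\partial_J^2F=2\int\varphi\,dS_X$, and
$|\partial_JF|\le1$. Hence
\begin{equation}\label{eq:sum}
\int dJ\int\varphi(\nu)S_X(d\nu)\le1 .
\end{equation}
The resolvent $R_k=(\mathcal L+i\nu_k)^{-1}$ obeys
\begin{equation}
R_k(\sigma_1^zX)=\sigma_1^zR_kX-R_k\big([H,\sigma_1^z]\,R_kX\big).
\end{equation}
On the subspace $|\mathcal L|\ge\omega$ its norm is at most $1/\omega$.
The projection of the left side on that subspace thus has norm at most
$(1+\Delta_1/\omega)\|R_kX\|$. Squaring and summing over $k$ as in
Eq.~(\ref{eq:semi}) gives
\begin{equation}
|\sigma_1^zX|_\omega^2\le(1+\Delta_1/\omega)^2\int\varphi\,dS_X .
\end{equation}
Now $\sigma_0^z=\sigma_1^zX+\langle Y\rangle\sigma_1^z$. We use
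Eq.~(\ref{eq:sum}) for the first term and Eq.~(\ref{eq:slow}) for the
second. As $\lambda,\omega\le\Dm$,
\begin{equation}
\Big(\int dJ\,|\sigma_0^z|_\omega^2\Big)^{1/2}\le
1+\frac{\Delta_1}{\omega}
+\frac{\Delta_1}{\omega}\sqrt{\frac{28.4\,\Dm}{\omega}}\le1+\epsilon .
\end{equation}
The condition $\epsilon\le1$ implies $\Delta_1\le\omega/7$. If also
$\Delta_0\le\omega/4.8$, then $7.1(3+\lambda/\omega)<4.8^2$ in
Eq.~(\ref{eq:slow}). In all cases, therefore,
\begin{equation}\label{eq:pair}
\int dJ_{01}\,|\sigma_0^z|_\omega^2\le
G(\Delta_0)\equiv(1+\epsilon)^2\min\{1,(4.8\Delta_0/\omega)^2\}.
\end{equation}

It remains to average over the disorder. Among the other TLS with
$\Delta_j\le\Delta_*$, let TLS 1 be the one that minimizes
$r_{0j}^3/\gamma_j$. Call the minimum $\zeta$, with $\zeta=\infty$ if
there is no such TLS. This choice does not involve the $u_{ij}$. If TLS 0
has coupling $\gamma$, the conditional density of $J_{01}$ is at most
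$M\rho v^2\zeta/\gamma$. Since also $\varphi\le\beta/2$, the conditional
mean of $|\sigma_0^z|_\omega^2$ is at most
$\min\{\beta/2,\,M\rho v^2\zeta G/\gamma\}$.

Seen from TLS 0, the others still form a Poisson process. As
$\Omega\to\infty$, $\zeta$ therefore becomes exponentially distributed
with mean $3/(4\pi n\,\E[\gamma\mathbf 1_{\Delta\le\Delta_*}])$. Dominated
convergence gives
\begin{equation}
\limsup_{\Omega\to\infty}I(\omega)
=\limsup_{\Omega\to\infty}\frac{\pi n}{\rho v^2}
\E\big[\gamma^2|\sigma_0^z|_\omega^2\big]
\le\frac{3M}{4}\,
\frac{\E[\gamma G(\Delta)]}{\E[\gamma\mathbf 1_{\Delta\le\Delta_*}]},
\end{equation}
which is Result 1.

For Eq.~(\ref{eq:dist}) the denominator is $\frac23\gm(1-\theta^3)$. Put
$\ell=\gamma^2/\gamma_o^2$ and $\ell_1=\ln(4.8\Dm/\omega)$, and let $t$ be
an exponential random variable of mean $1/2$. The numerator of
Eq.~(\ref{eq:ceiling}) is at most
\begin{equation}
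\gm\eta^3\int_0^\infty d\ell\,\sqrt\ell\,\min\{1,e^{-2(\ell-\ell_1)}\}
=\tfrac23\gm\eta^3\,\E(\ell_1+t)^{3/2}
\le\tfrac23\gm\eta^3\big(\ell_1+2^{-1/2}\big)^{3/2}.
\end{equation}
The last step bounds the $L^{3/2}$ norm by the $L^2$ norm. Since
$4.8\,e^{1/\sqrt2}<10$, Eq.~(\ref{eq:ceilingCY}) follows.

\section{One TLS in the field of the others}

From now on $H'=0$. We use a cavity construction \cite{MPV} and bound its
error. Single out a TLS with parameters $\gamma,\Delta,h$, and call the
system without it the bath. The TLS couples to $B=\sum_ja_j\sigma_j^z$,
where $a_j=J_{0j}$. Let $x=(x_j)$ be the longitudinal fields in the bath,
$Z(x)=e^{-\beta F(x)}$ its partition function, and $m_j$ its
magnetizations. Define
\begin{equation}
B_0=\sum_ja_jm_j(x),\qquad q=\frac{Z(x)^2}{Z(x+a)Z(x-a)},\qquad
D(\tau)=1-\langle e^{\tau H}\sigma_0^ze^{-\tau H}\sigma_0^z\rangle .
\end{equation}
For an isolated TLS in a field $y$, with splitting
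$E=(4y^2+\Delta^2)^{1/2}$, $D$ equals
\begin{equation}\label{eq:iso}
d(\tau,y)=\frac{\Delta^2}{E^2}
\Big[1-\frac{\cosh[(\beta/2-\tau)E]}{\cosh(\beta E/2)}\Big]
\le\Delta^2\min\Big\{\frac1{4y^2},\frac{\beta^2}{8}\Big\},
\qquad\text{so}\quad\int d(\tau,y)\,dy\le\beta\Delta^2 .
\end{equation}
With $B_1=[F(x+a)-F(x-a)]/2$, we claim that for every $h$
\begin{gather}
q\,d(\tau,h+B_0)\le D(\tau)\le q^{-1}d(\tau,h+B_0),\label{eq:sand}\\
D(\tau)\le e^{\beta\Delta/2}d(\tau,h+B_1).\label{eq:dom}
\end{gather}

After the unitary change $\sigma^x\to-\sigma^x$, the expansion in the
tunneling terms defines a probability measure on periodic spin paths in
imaginary time. Then $D$ is twice the probability that
$\sigma_0(\tau)\ne\sigma_0(0)$. Let $\mathbb P_x$ be the path measure of
the bath. Averaging over it multiplies the weight of a path $\sigma_0$ by
$\Phi$, the mean of $\exp(-\int\sigma_0B\,d\tau)$. Suppose that the path
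spends times $t_\pm$ in the states $\pm1$. Jensen's inequality for
$\mathbb P_x$ and H\"older's inequality for the time ordered trace give
\begin{equation}\label{eq:Phi}
e^{-B_0(t_+-t_-)}\le\Phi\le
\frac{Z(x+a)^{t_+/\beta}Z(x-a)^{t_-/\beta}}{Z(x)} .
\end{equation}
The ratio of the two bounds is $k_+^{t_+/\beta}k_-^{t_-/\beta}$, where
$k_\pm=e^{\pm\beta B_0}Z(x\pm a)/Z(x)\ge1$. It is therefore at most
$k_+k_-=1/q$, which proves Eq.~(\ref{eq:sand}).

The upper bound in Eq.~(\ref{eq:Phi}) is proportional to
$e^{-B_1(t_+-t_-)}$ and is exact on the two constant paths. Keeping only
these paths in the normalization gives
$D\le d(\tau,y)\cosh(\beta E/2)/\cosh\beta y$ at $y=h+B_1$. Equation
(\ref{eq:dom}) follows because $E/2\le|y|+\Delta/2$.

We next bound $q$. The number $\sqrt q$ is the overlap
$\int(d\mathbb P_{x+a}\,d\mathbb P_{x-a})^{1/2}$, so
\begin{equation}\label{eq:q}
1\ge\sqrt q\ge1-{\rm TV}(\mathbb P_{x+a},\mathbb P_{x-a}),
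\end{equation}
where TV is the total variation distance. Suppose that the $x_j$ are
independent of one another and of $a$, with densities at most $\mu_j$.
Split the bath into a near and a far set, and correspondingly $a=a'+a''$.
Suppose that the far $a_j$ have zero mean and are independent of one
another, of $a'$ and of the bath Hamiltonian. Then
\begin{equation}\label{eq:rigid}
\E(1-\sqrt q)\le(4+2\beta\Dm)\sum_{\rm near}\mu_j\E|a_j|
+\Big[2\beta\sum_{\rm far}\min(\mu_j,\beta/2)\,\E a_j^2\Big]^{1/2}.
\end{equation}

To get the first term, follow $\mathbb P_{x+sa'}$ for $-1\le s\le1$. The
derivative of the probability of an event is minus the covariance of its
indicator with $\sum_ja_j'\int\sigma_jd\tau$. The mean of
$|\sigma_j-m_j|$ is $1-m_j^2$, so this derivative is at most
$\frac\beta2\sum_j|a'_j|(1-m_j^2)$ in magnitude. Equation (\ref{eq:A}),
with $Y=\sigma_j^z$, gives
\begin{equation}\label{eq:m}
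\E(1-m_j^2)\le(4T+2\Dm)\mu_j
\end{equation}
for each $s$. Integrating over $s$ gives the first term.

For the second term, let $y=x+a'$. The relative entropy of $\mathbb P_y$
with respect to $\mathbb P_{y+a''}$ is
$\beta[F(y)+a''\cdot\nabla F(y)-F(y+a'')]$. Its middle term averages to
zero. Switch on the far fields one at a time. In each step the first order
Taylor term again averages to zero, and the remainder is
$a_j^2\int_0^1(1-s)(-\partial_j^2F)\,ds$. Now
$0\le-\partial_j^2F\le\beta$ and $\int(-\partial_j^2F)\,dx_j\le2$. The
mean relative entropy is thus at most
$\beta\sum_{\rm far}\min(\mu_j,\beta/2)\E a_j^2$. The same holds for $-a$.
Pinsker's inequality, which bounds ${\rm TV}^2$ by half the relative
entropy, completes the proof of Eq.~(\ref{eq:rigid}).

\section{The cubic law}

We now prove Result 2, in units where $T=1$. Put the chosen TLS at the
center of the cube. Fix $\ell=\gamma^2/\gamma_o^2>0$, so that
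$\Delta=\Dm e^{-\ell}$, and define
\begin{equation}
w=\gamma e_I=\eta W\sqrt\ell\to\infty,\qquad z_j=nr_{0j}^3,\qquad
c_j=\frac{\gamma\gamma_j}{\rho v^2r_{0j}^3}=O(w/z_j).
\end{equation}
Thus $a_j=c_ju_{0j}$. By the geometry we mean the positions in units of
$n^{-1/3}$ together with the ratios $\gamma_j/\gm$. It is one fixed marked
Poisson process restricted to a growing cube, and it determines $c_j/w$.
We apply the previous section conditionally on the geometry, and write
$O_P$ for bounds in probability. The $z_j$ have density at most $4\pi/3$,
so for $z_*\ge2$
\begin{equation}\label{eq:sums}
\sum_{z_j\le z_*}1=O_P(z_*),\qquad
\sum_{z_j\le z_*}z_j^{-1}=O_P(\ln z_*),\qquad
\sum_{z_j>z_*}z_j^{-2}=O_P(1/z_*).
\end{equation}
The near set will be $z_j\le z_*$. We write the density of $h$ as
$f(h/w)/w$.

\emph{The case $b>0$.} Here $f$ is a Lorentzian of half width $b$, and
$\mu_j=1/(\pi b\gamma_je_I)$. Thus $c_j\mu_j=O(\eta/z_j)$. With $z_*=W$,
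the two terms in Eq.~(\ref{eq:rigid}) are $O_P(\eta\ln W)$ and
$O_P(\eta)$. Hence $q\to1$ in probability.

\emph{The case $b=0$.} There are no random fields, but a frozen TLS
supplies them. Let TLS 1 be the nearest one with $\gamma_1>\gm/2$. It
exists except with probability $e^{-3N/4}$. Its path is constant with
probability $Z|_{\Delta_1=0}/Z\ge e^{-\Delta_1/2}$, so setting
$\Delta_1=0$ changes $D$ by at most $\Dm e^{-1/(4\eta^2)}$. Both errors
are exponentially small in $1/\eta$, uniformly in $\ell$. In
Eq.~(\ref{eq:calD}) below they are multiplied only by $O(W\eta^{-3})$, so
they can be dropped.

Global spin reversal now lets us fix $\sigma_1^z=1$ and remove TLS 1 from
the bath. This produces independent Gaussian fields $h=J_{01}$ and
$x_j=J_{1j}$. So $f$ is a Gaussian of standard deviation $c_1/w$, and
$\sup f=O(z_1)$ has a bounded second moment. Also
$\mu_j=\rho v^2r_{1j}^3/(\sqrt{2\pi}\gamma_1\gamma_j)$, which gives
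$c_j\mu_j=O(\eta)(1+z_1/z_j)$. The two terms in Eq.~(\ref{eq:rigid}) are
$O_P(\eta z_*)$ and $O_P(w/\sqrt{z_*})$. Both vanish for
$z_*=w/\sqrt\eta$, because $\eta w^2\to0$. Again $q\to1$ in probability.

\emph{Averaging over the bias.} In both cases $q$, $B_0$ and $B_1$ do not
depend on $h$. Equations (\ref{eq:iso}) and (\ref{eq:dom}) give
\begin{equation}\label{eq:UI}
\int dh\,f(h/w)D(\tau)\le(\sup f)\,e^{\Dm/2}\Dm^2e^{-2\ell}.
\end{equation}
By Eq.~(\ref{eq:sand}), the left side is within a factor $q^{\pm1}$ of
$\int dy\,f((y-B_0)/w)\,d(\tau,y)$. The function $f$ is even and uniformly
continuous, $d$ is integrable, and Eq.~(\ref{eq:UI}) supplies uniform
integrability. Therefore
\begin{equation}\label{eq:wD}
w\,\E D(\tau)=\E f(B_0/w)\int dy\,d(\tau,y)+o(1).
\end{equation}

The bath does not involve the $u_{0j}$. Given the bath, $B_0/w$ is
therefore a centered Gaussian of variance $\sum_j(c_j/w)^2m_j^2$. For each
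fixed point of the geometry $\mu_j=O(1/W)$, so $m_j^2\to1$ in probability
by Eq.~(\ref{eq:m}). The series $\sum_j(c_j/w)^2$ converges almost surely,
so we may replace $m_j^2$ by 1 in the limit. It follows that
$\E f(B_0/w)$ tends to the density at zero of the sum of the quenched
strain, in units of $e_I$, and $\sum_jc_ju_{0j}/w$. The latter sum runs
over the whole Poisson process, including TLS 1. Its characteristic
function is
\begin{equation}
\exp\Big[-n\int d^3r\;\E\Big(1-\cos\frac{t\,u\gamma_j}{\rho v^2e_Ir^3}
\Big)\Big]=e^{-|t|},
\end{equation}
by $\int d^3r\,[1-\cos(A/r^3)]=2\pi^2|A|/3$ and Eq.~(\ref{eq:eI}). Hence
$\E f(B_0/w)\to1/[\pi(1+b)]$.

\emph{Summing over the TLS.} Equations (\ref{eq:dist}) and (\ref{eq:eI})
give
$n\,p(\gamma)\gamma^2d\gamma/(\rho v^2w)=\pi\kappa\eta^3\sqrt\ell\,d\ell$.
Using Eq.~(\ref{eq:UI}) for dominated convergence in $\ell$,
\begin{equation}\label{eq:calD}
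\mathcal D(\tau)\equiv
\frac{\E\sum_i\gamma_i^2D_i(\tau)}{\eta^3\rho v^2\Omega}
=\pi\kappa\int_0^{1/\eta^2}\!d\ell\,\sqrt\ell\;w\,\E D(\tau)
\;\longrightarrow\;
\frac{\kappa}{1+b}\int_0^\infty\!d\ell\,\sqrt\ell\int dy\,d(\tau,y).
\end{equation}
The limit is the correlation function of an ensemble of independent TLS.

\emph{Real frequencies.} We have
$\mathcal D(\tau)=\int(1-e^{-\tau\nu})\Sigma(d\nu)$, where $\Sigma$ is the
correspondingly weighted sum of the measures $S_{\sigma_i^z}$. For
$1/4<\tau<3/4$,
\begin{equation}
2\mathcal D(\tau)-\mathcal D(\tau+\tfrac14)-\mathcal D(\tau-\tfrac14)
=\int e^{-\tau\nu}\,4\sinh^2(\nu/8)\,\Sigma(d\nu).
\end{equation}
Finite positive measures converge weakly if their two sided Laplace
transforms converge in a neighborhood of the origin \cite{Curtiss}. We
apply this to $e^{-\nu/2}\sinh^2(\nu/8)\Sigma(d\nu)$. The weight is
continuous and positive for $\nu>0$, and the limit has no atoms there. So
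the absorption in each fixed band converges to that of the independent
ensemble.

An isolated TLS has
$\chi''=\pi(\Delta/E)^2\tanh(E/2T)\,\delta(\omega-E)$. Its integral over
$y$ is
$\pi\tanh(\omega/2T)\,\Delta^2/(\omega\sqrt{\omega^2-\Delta^2})$ for
$\Delta<\omega$, and zero otherwise. Integrating against
$\kappa\sqrt\ell\,d\ell/(1+b)$, with $\Delta=\omega\sin\phi$, gives
Eqs.~(\ref{eq:cubic}) and (\ref{eq:alpha}). This proves Result 2.

\section{Correlated and tensorial interactions}

Detailed balance shows that the integral in Eq.~(\ref{eq:general}) equals
$\pi\eta^3\mathcal D(\beta/2)$. For $b>0$, Eq.~(\ref{eq:UI}) uses no
property of the $u_{ij}$. Inserting it in the first equality of
Eq.~(\ref{eq:calD}) gives the upper bound.

For the lower bound, restrict to $1\le\ell\le2$ and put the whole bath in
the near set. Equation (\ref{eq:rigid}) then needs no independence among
the $a_j$. With Eq.~(\ref{eq:sums}) it gives $1-\sqrt q=O_P(\eta\ln N)$.
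Also $|B_0|/w\le\sum_j|a_j|/w=O_P(\ln N)$. So there is a constant $K$ such
that, for small $\eta$, both $q\ge1/2$ and $|B_0|/w\le K\ln N$ hold with
probability at least $1/2$. Keeping only $|y|\le1$ in the average of
Eq.~(\ref{eq:sand}), and using $w\ge1$,
\begin{equation}
w\,\E D(\beta/2)\ge\tfrac14f(K\ln N+1)\int_{-1}^1dy\,d(\beta/2,y).
\end{equation}
Since $f$ is Lorentzian, the right side is at least a constant times
$1/\ln^2N$. This proves Eq.~(\ref{eq:general}).

In continuum elasticity the interaction is built from second derivatives
of the elastic Green function. Each such kernel $\mathcal K$ is smooth
away from the origin, is homogeneous of degree $-3$, and has zero angular
mean. The Calder\'on--Zygmund weak type inequality \cite{Stein}, extended
to point sources by smoothing them, states that
\begin{equation}
{\rm vol}\Big\{r:\Big|\sum_jg_j\mathcal K(r-r_j)\Big|>t\Big\}
\le\frac{A_{\mathcal K}}{t}\sum_j|g_j|
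\end{equation}
for arbitrary real $g_j$. As a function of the position $r$ of the chosen
TLS, $B_0/w$ is a finite sum of such expressions. The coefficients
$g_j=O(1/n)$ do not depend on $r$, because the $m_j$ refer to the bath
alone. To remove the nearest image rule we include the 26 adjacent images
of each source, which changes $B_0/w$ by $O(1/N)$ per source. The position
$r$ is uniform and independent of the bath, so the probability that
$|B_0|/w>t$ is $O(1/t)$, uniformly in $N$. We may then replace $K\ln N$ by
$K$ above. This completes the proof of Result 3.

\end{document}
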